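\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{More than $10^{370}$ compact $\Spin$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bfseries Abstract.}
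We construct more than $10^{370}$ compact $8$-manifolds with holonomy $\Spin$, no two of which are homotopy equivalent. All of them have Betti numbers $(b^2,b^3,b^4)=(1928,0,7806)$. We start from triangulations of a single five-dimensional reflexive simplex. Each gives a Calabi-Yau four-orbifold with an antiholomorphic involution, to which Joyce's second construction applies. Our triangulations contain nine plane layers which can be triangulated independently. The main step is to show that the cohomology ring of the $\Spin$-manifold determines each of these plane triangulations up to fewer than $10^4$ possibilities.

\section{Introduction}

Our aim is to show that compact $\Spin$-manifolds, by which we mean compact Riemannian $8$-manifolds with holonomy exactly $\Spin$, exist in enormous numbers. Joyce obtained the first examples by resolving quotients of $T^8$ \cite{Joyce96,Joyce00}. His second construction \cite{Joyce99} starts from a Calabi-Yau four-orbifold with an antiholomorphic involution and gave $14$ further sets of Betti numbers. Clancy \cite{Clancy} applied it systematically to hypersurfaces in weighted projective spaces. Doi and Yotsutani \cite{DY} glued asymptotically cylindrical $\Spin$-orbifolds and obtained three sets of Betti numbers, one of them new. Further examples appear in \cite{BS} and, recently, in \cite{Bazaikin}. As far as we know, the literature accounts for a few hundred topological types. Joyce \cite[Section 3.3]{Joyce02} speculated that the known examples are a small sample of a rather large set.

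For Calabi-Yau manifolds, triangulations of reflexive polytopes are the standard source of large numbers \cite{Batyrev,DMR,MOS}. Two difficulties arise in using them here. First, we need triangulations in dimension five which are compatible with an involution and leave only the singularities that Joyce's construction can resolve. Second, counting triangulations does not count manifolds, because different triangulations can give the same manifold. For toric Calabi-Yau threefolds this identification problem has been studied by computer for small Picard numbers \cite{CCFHL,Gendler}. Our manifolds have $b^2=1928$, so a structural argument is needed.

We work with the mirror of the hypersurface of degree $24$ in $\C P^5(1,1,1,1,8,12)$. We cut its polytope into parallel layers and triangulate it so that each of nine layers is joined to only two or three outside vertices. The triangulations of these layers can then be prescribed independently. At the same time we leave one lattice point unused. This produces an orbifold $Y$ with a single singular point, modelled on $\C^4/\Z_4$, and an antiholomorphic involution $\sigma$ fixing only that point. Resolving $Y/\langle\sigma\rangle$ gives a compact $\Spin$-manifold $M$.

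To tell these manifolds apart, we attach to each triangle $\Delta$ in a layer a curve class $\ell_\Delta\in H_2(M)$. The squares $\ell_\Delta^2$ belonging to one layer agree modulo the image of the coproduct $H_4(M)\to\Sym^2H_2(M)$, and this nearly characterizes the classes $\ell_\Delta$. The divisibility of $\ell_\Delta-\ell_{\Delta'}$ then shows which triangles are adjacent and where their common edge lies. Thus one class $\ell_\Delta$ lets us reconstruct the layer triangle by triangle, and there are few candidates for this first class. The general idea of extracting combinatorics from vanishing cup products comes from toric topology; see for example \cite{CPS}.

As a result we obtain more than $10^{370}$ homotopy types of compact $\Spin$-manifolds, all with the same Betti numbers (Theorem \ref{thm:main}). We do not decide whether the total number is finite.

The sections are arranged as follows. Section \ref{sec:review} recalls Joyce's construction and defines our homotopy invariant. In Section \ref{sec:triang} we build the triangulations and the Calabi-Yau orbifolds. In Section \ref{sec:examples} we state the main theorem, compute the Betti numbers and recover the layers from the cohomology ring. The count is summarized in Table \ref{table}.

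\section{$\Spin$-manifolds from Calabi-Yau orbifolds}\label{sec:review}

All the analysis we need is contained in the following result. The group $\Z_4$ acts on $\C^4$ by scalar multiplication.

\begin{theorem}[Joyce \cite{Joyce99}, Condition 5.1, Definition 5.8 and Theorem 5.14]\label{thm:Joyce}
Let $Y$ be a compact K\"ahler four-orbifold with $c_1(Y)=0$ and $h^{2,0}(Y)=0$. Suppose that $\Sing Y$ consists of $\nu\geqslant1$ points modelled on $\C^4/\Z_4$, that $Y\setminus\Sing Y$ is simply-connected, and that $\sigma$ is an antiholomorphic involution with fixed set $\Sing Y$. Then one can replace a small neighborhood of each singular point of $Y/\langle\sigma\rangle$ by an asymptotically locally Euclidean manifold with $b^1=b^2=b^3=0$ and $b^4=1$, in such a way that the result $M$ is a compact simply-connected $\Spin$-manifold.
\end{theorem}

The links of the singular points are rational homology spheres. By the Mayer-Vietoris theorem, the natural map $H^i(Y;\Q)^\sigma\to H^i(M;\Q)$ is therefore bijective for $i\leqslant3$ and injective for $i=4$. We also have
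\begin{equation}\label{eq:chi}
\chi(M)=\tfrac12(\chi(Y)+\nu)+\nu,\qquad 3\tau(M)-\chi(M)=48,
\end{equation}
where $\tau$ is the signature and the second equation expresses $\widehat A(M)=1$ \cite[Theorem 10.6.1]{Joyce00}.

\begin{definition}\label{def:triple}
For a compact simply-connected manifold $M$, put
\[
V=H^2(M;\Q),\qquad L=\Hom(H^2(M;\Z),\Z)\subset V^*.
\]
Let $I\subset\Sym^2V^*$ be the annihilator of the kernel of the cup product $\Sym^2V\to H^4(M;\Q)$. For a primitive element $\ell\in L$ define
\[
\cF(\ell)=\{\ell'\in L\mid \ell'\text{ is primitive and }\ell^2-\ell'^2\in I\},
\]
where $\ell^2$ is the bilinear form $(x,x')\mapsto\ell(x)\ell(x')$.
\end{definition}

The triple $(V,L,I)$ depends only on the graded ring $H^*(M;\Z)$. For $M$ as in Theorem \ref{thm:Joyce} we have $V=H^2(Y;\Q)^\sigma$, and Poincar\'e duality on $Y$ gives
\begin{equation}\label{eq:I}
I=\Bigl\{(x,x')\mapsto\int_Yx\,x'\,c\ \Big|\ c\in H^4(Y;\Q)\Bigr\}.
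\end{equation}
Since $\sigma$ preserves the orientation, $c$ may be taken $\sigma$-invariant.

\section{The Triangulation Procedure}\label{sec:triang}

\subsection{A reflexive simplex and its layers}\label{sec:layers}
Put $\mathbf w=(1,1,1,1,8,12)$ and
\[
N=\{m\in\Z^6\mid\mathbf w\cdot m=0\},\qquad
P=\{m=(m_0,\dots,m_5)\in\R_{\geqslant0}^6\mid\mathbf w\cdot m=24\}.
\]
We regard $P$ as a polytope in $N_\R$ by taking $(1,\dots,1)$ as the origin. It is a reflexive simplex, and the vertices of its dual are the six coordinate functions on $N$. Its $3$-skeleton $P^{(3)}$ consists of the points with at least two vanishing coordinates. Let $\sigma$ exchange $m_0$ with $m_1$ and $m_2$ with $m_3$. We use the functions
\begin{gather*}
y=m_0-m_1,\qquad t=m_2-m_3,\qquad j=\min(m_0,m_1),\\
q=(j,m_4,m_5),\qquad k(q)=24-2j-8m_4-12m_5=|y|+m_2+m_3 .
\end{gather*}
Then $\sigma$ preserves $q$ and reverses the signs of $y$ and $t$. The image of $q$ is the simplex $Q=\{q\in\R^3_{\geqslant0}\mid k(q)\geqslant0\}$.

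For a lattice point $q\in Q$, the \emph{layer} $\Pi_q$ is the set of points of $P$ over $q$ with $y\geqslant0$. It is the lattice triangle $y+m_2+m_3=k(q)$, or a point if $k(q)=0$. For $k(q)>0$ let $\Lambda_q=\Pi_q\cap\{y\geqslant1\}$, a triangle of side length $n=k(q)-1$. Set $\theta_q=(-1)^{j+m_4+m_5}$. The \emph{cap} is
\[
K=\{m\in P\mid m_0,m_1\geqslant10,\ m_4=m_5=0\}.
\]
It is a tetrahedron of side length $4$ whose only interior lattice point is $o=(11,11,1,1,0,0)$.

We shall vary the triangulation of $\Lambda_q$ for the nine points of
\[
\cQ=\{(j,0,0)\mid0\leqslant j\leqslant7\}\cup\{(0,1,0)\}.
\]
Let $q\in\cQ$. Put $p=m_3$ if $\theta_q=1$ and $p=m_2$ if $\theta_q=-1$, and put $r=y-1+p$. In these coordinates
\[
\Lambda_q=\{(p,r)\mid0\leqslant p\leqslant r\leqslant n\}.
\]
Consider the lattice points $q'\in Q$ next to $q$ on a coordinate axis through $q$. There are three if $q=0$ and two otherwise. In each $\Lambda_{q'}$ take the corner where $\theta_qt$ is largest. We call these corners the \emph{apexes} of $\Lambda_q$ and write $A_q$ for the set of them. As vectors in $N_\Q$ they satisfy
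\begin{equation}\label{eq:mu}
\sum_{a\in A_q}a=2\mu_q,
\end{equation}
where $\mu_q$ is the point $(p,r)=(-\eta,0)$ in the plane of $\Lambda_q$, with $\eta=\frac12$ for $q=0$ and $\eta=0$ otherwise. Indeed, for $q\neq0$ the corner $(0,0)$ is the midpoint of the two apexes. For $q=0$ the apexes are
\[
(2,1,21,0,0,0),\qquad(1,0,15,0,1,0),\qquad(1,0,11,0,0,1),
\]
and $\mu_q=(\frac32,0,23,-\frac12,0,0)$. In both cases \eqref{eq:mu} is, up to scale, the only linear relation among the apexes modulo the linear span of $\Lambda_q$.

\subsection{Elementary polytopes and the cap}
Unimodularity always refers to the lattice in the affine span. A subdivision is \emph{regular} if it is the projection of the lower convex hull of a height function on lattice points. For small $\epsilon>0$, the function $h+\epsilon h'$ induces the subdivision in which each cell of $h$ is subdivided by $h'$ \cite[Section 2.3]{DRS}. So we may define regular subdivisions by successive refinement.

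Call a three-dimensional lattice polytope \emph{elementary} if it is one of the following:
\begin{itemize}
\item[(E1)] the convex hull of three parallel lattice segments, some possibly points, which project along their direction to the vertices of a unimodular triangle;
\item[(E2)] a pyramid of lattice height one;
\item[(E3)] the convex hull of two lattice segments in adjacent lattice planes, whose primitive directions form a basis for the lattice of these planes.
\end{itemize}

\begin{lemma}[cf.\ \cite{HPPS}, Section 2]\label{lem:elementary}
A lattice tetrahedron in an elementary polytope is unimodular if its only lattice points are its vertices.
\end{lemma}
\begin{proof}
In case (E1) it has a unit edge on one segment and a vertex on each of the other two. In case (E2) it is the cone from the apex over a unimodular triangle. In case (E3) it has a unit edge on each segment.
\end{proof}

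\begin{lemma}\label{lem:cap}
There is a $\sigma$-invariant height function on the lattice points of $K$ other than $o$ whose subdivision has all these points as vertices and satisfies the following.
\begin{itemize}
\item[(i)] One cell is a tetrahedron $S$ with barycenter $o$, which $o$ divides into four unimodular tetrahedra.
\item[(ii)] Every tetrahedron spanned by vertices of any other cell is unimodular.
\item[(iii)] No cell supports a nonzero $\sigma$-anti-invariant affine relation.
\end{itemize}
\end{lemma}
\begin{proof}
Use the coordinates $\xi=(\frac{y+t}2,\frac{y-t}2,m_0+m_1-22)$. The lattice becomes the set of integer vectors with even sum, $o$ becomes $0$, and $\sigma(\xi)=(-\xi_1,-\xi_2,\xi_3)$. The function $|\xi|^2$ induces the Delaunay tiling by unimodular tetrahedra and octahedra, and $K$ is a union of tiles. When $o$ is omitted, the tiles containing it are replaced by six half-octahedra and the cuboctahedron spanned by the twelve neighbors of $o$.

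Refine this by the heights $1$ at $(\pm1,\pm1,0)$, $3$ at $(0,\pm1,1)$ and $(\pm1,0,-1)$, and $0$ elsewhere. On the cuboctahedron, the affine functions
\[
0,\qquad2\xi_2+\xi_3-1,\qquad3\xi_2+2\xi_3-2
\]
support the lower hull. The first gives the cell $S=\conv\{(\pm1,0,1),(0,\pm1,-1)\}$, which satisfies (i). The others give two pyramids of height one, with apexes $(0,1,\pm1)$, over the parallelogram with vertices $(\pm1,0,1)$ and $(\pm1,1,0)$. The symmetry $\xi\mapsto(-\xi_2,\xi_1,-\xi_3)$ yields eight such pyramids in all. The cuboctahedron has normalized volume $20=4+8\cdot2$, so it contains no further cells. Any four non-coplanar vertices of one of these pyramids, or of a Delaunay octahedron, span a unimodular tetrahedron. This proves (ii).

An affine relation in a cell is supported on a parallelogram or an octahedron and has equal coefficients at opposite vertices. If it is anti-invariant and nonzero, the center lies on the $\xi_3$-axis. This excludes the bases of the eight pyramids. For an octahedron centered on the axis, $\sigma$ preserves each pair of opposite vertices, so every relation is invariant. This proves (iii).
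\end{proof}

\subsection{Triangulations with prescribed layers}

\begin{proposition}\label{prop:triang}
For each $q\in\cQ$ let $T_q$ be a regular unimodular triangulation of $\Lambda_q$. Then $P$ has a $\sigma$-invariant regular subdivision which restricts to a triangulation $\Sigma$ of $P^{(3)}$ with the following properties.
\begin{itemize}
\item[(i)] The vertices of $\Sigma$ are the lattice points of $P^{(3)}$ other than $o$. One tetrahedron is $S$, and all the others are unimodular.
\item[(ii)] Every edge joining a point with $y>0$ to a point with $y<0$ lies in $K$.
\item[(iii)] For $q\in\cQ$, the tetrahedra $\conv(\Delta,a)$ with $\Delta\in T_q$ and $a\in A_q$ belong to $\Sigma$. Their union is a neighborhood in $P^{(3)}$ of the interior of $\Lambda_q$.
\end{itemize}
\end{proposition}
\begin{proof}
We refine by six $\sigma$-invariant height functions on the lattice points of $P$ other than $o$.

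\emph{Step 1.} Take a function of $(m_4,m_5)$ which induces a unimodular triangulation of the triangle with vertices $(0,0)$, $(3,0)$, $(0,2)$.

\emph{Step 2.} Over each lattice point of this triangle, $Q$ contains the segment $0\leqslant j\leqslant12-4m_4-6m_5$. Choose a convex function of $j$ on each segment. We require the slopes on all the unit steps to be negative and pairwise distinct, except that the slope is $0$ on $10\leqslant j\leqslant12$ over $(0,0)$.

Over a triangle of Step 1, the lower hull $G$ gives the staircase triangulation which takes the steps in order of increasing slope. Its tetrahedra are unimodular, except for a last one spanned by the step $10\leqslant j\leqslant12$, when this is present, and the top points of the other two segments. The function $G$ is convex and non-increasing in $j$, and $j$ is concave on $P$. So the pull-back of $G$ to $P$ is convex over each triangle of Step 1. Its domains of linearity are of two kinds:
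\begin{itemize}
\item the convex hull of the four layers over the vertices of a unimodular tetrahedron, or the image of this under $\sigma$;
\item the convex hull of $K$ and two layers with $k=0$.
\end{itemize}
These are lattice polytopes, so they are the cells after Step 2. This gives (ii).

A three-dimensional face of a cell of the first kind in $\{y\geqslant0\}$ is spanned by two whole layers, by parallel sides of three layers, or by corresponding corners of four layers. In the first case we call it a \emph{slab}. In the other two it is of type (E1). A three-dimensional face of a cell of the second kind is $K$ or is of type (E1) or (E2). A slab $\conv(\Pi_q,\Pi_{q'})$ contains points with $m_0,m_2,m_3>0$. Hence it lies in $P^{(3)}$ only if $q$ and $q'$ are consecutive on a coordinate axis. By symmetry, it remains to subdivide these slabs into elementary polytopes.

\emph{Step 3.} Take $\alpha_q\min(|y|,1)$ outside $K$ and $0$ on $K$, where the $\alpha_q$ are distinct negative numbers. Projection along the $t$-direction maps a slab to a trapezoid of height one. The steps $0\leqslant y\leqslant1$ with negative slope are cut off from it by unimodular triangles. So the slab is divided into cells of type (E1) and the cell $\conv(\Lambda_q,\Lambda_{q'})$. Here $\Lambda_q$ is to be read as $\Pi_q$ if $k(q)=0$ or $q=(10,0,0)$.

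\emph{Step 4.} Take $\theta_q\,\mathrm{sign}(y)\,t$ outside $K$ and $0$ on $K$. On $\Lambda_q$ and $\Lambda_{q'}$ this restricts to different multiples of $t$, and $t$ takes distinct values at the three corners of each triangle. So $\conv(\Lambda_q,\Lambda_{q'})$ is cut into a pyramid over $\Lambda_q$, a pyramid over $\Lambda_{q'}$ and a cell of type (E3). (If one of the two is a point, it was already of type (E2).) For $q\in\cQ$, the apex of the pyramid over $\Lambda_q$ minimizes $(\theta_{q'}-\theta_q)t=-2\theta_qt$ on $\Lambda_{q'}$, so it belongs to $A_q$.

\emph{Step 5.} At this stage $K$ is a cell. So are the triangles $\Lambda_q$ and $\sigma\Lambda_q$ and the segments $\Pi_q\cap\{y=0\}$ for the layers outside $K$. Apart from the layers with $k=0$, which are already vertices, these cells partition the lattice points. On $K$ take the function of Lemma \ref{lem:cap}, and on the segments take $t^2$. On $\Lambda_q$ take a function inducing a unimodular triangulation, equal to $T_q$ if $q\in\cQ$, and extend it to $\sigma\Lambda_q$ by symmetry. Now every lattice point except $o$ is a vertex, and (iii) holds.

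\emph{Step 6.} Take a generic invariant function. It triangulates every cell which supports no nonzero anti-invariant affine relation, and we check that this is every cell. Suppose first that the cell lies in $\{y\geqslant0\}$. An anti-invariant relation is then supported in $\{y=0\}$. The cell contains at most two lattice points of each segment $\Pi_q\cap\{y=0\}$, and they are consecutive. Since $t$ is even on the lattice points of this segment, $\sigma$ does not exchange consecutive ones. So the support is fixed pointwise and the relation vanishes. The case $y\leqslant0$ is symmetric. In a cell of the second kind from Step 2, the two added points take part in no relation, and Lemma \ref{lem:cap} (iii) applies.

Each tetrahedron of $\Sigma$ lies in $K$ or in an elementary polytope. So (i) follows from Lemmas \ref{lem:elementary} and \ref{lem:cap}.
\end{proof}

\subsection{Calabi-Yau orbifolds with an antiholomorphic involution}\label{sec:CY}
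Take a subdivision as in Proposition \ref{prop:triang}. The cones over its boundary cells form the fan of a projective toric variety $X$ with torus
\[
\mathbb T=\{z\in(\C^*)^6\mid z_0z_1z_2z_3z_4^8z_5^{12}=1\}.
\]
Let $Y\subset X$ be the closure of
\[
Z=\{z\in\mathbb T\mid z_0-z_1+z_2+z_3+z_4+z_5=0\}.
\]
The involution
\[
\sigma(z)=(-\bar z_1,-\bar z_0,\bar z_3,\bar z_2,\bar z_4,\bar z_5)
\]
preserves $Z$. It is the composite of complex conjugation, the lattice involution $\sigma$ and a translation. So it extends to $X$ and to $Y$.

\begin{proposition}\label{prop:CY}
The pair $(Y,\sigma)$ satisfies the hypotheses of Theorem \ref{thm:Joyce} with $\nu=1$.
\end{proposition}
\begin{proof}
At a singular point of $Z$, the six terms of the equation would be proportional to the entries of $\mathbf w$, so their sum would not vanish. Hence $Z$ is smooth.

Consider a boundary cell, and let $F$ be the smallest face of $P$ containing it. On the corresponding orbit the equation of $Y$ is $\sum\pm z_i=0$, summed over those $i$ with $m_i=0$ on $F$. If $F$ is a facet, this has no solution. Otherwise it defines a smooth hypersurface. If $\dim F=3$, it is a binomial $z_i\pm z_{i'}$, and $z_i/z_{i'}$ is a primitive character because some other weight equals $1$. Thus $Y$ meets exactly the open orbit and the orbits of the simplices of $\Sigma$. It meets them transversally, and it meets the orbit of a tetrahedron in one point. By Proposition \ref{prop:triang} (i) and Lemma \ref{lem:cap} (i), $Y$ has a single singular point, modelled on $\C^4/\Z_4$. It is a crepant partial resolution of a nondegenerate anticanonical hypersurface, so $K_Y$ is trivial and $h^{2,0}(Y)=0$ \cite[Sections 4.1, 4.2]{Batyrev}.

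A fixed point of $\sigma$ in $\mathbb T$ would satisfy $-|z_0|^2|z_2|^2z_4^8z_5^{12}=1$ with $z_4,z_5$ real, which is impossible. A smooth fixed point in $Y$ would lie on a totally real four-manifold of fixed points. This cannot be contained in the divisor $Y\setminus Z$. Hence $\sigma$ fixes only the singular point.

Finally, $Z$ is the preimage under the isogeny $\mathbb T\to(\C^*)^6/\C^*$ of the complement of six general hyperplanes in $\C P^4$. The inclusion of this complement in $(\C^*)^6/\C^*$ is an isomorphism on fundamental groups \cite{Hattori}. Therefore $\pi_1(Z)=\pi_1(\mathbb T)=N$. The group $\pi_1(Y\setminus\Sing Y)$ is a quotient of $N$ in which the meridians of the boundary divisors, that is, the vertices of $\Sigma$, are trivial. A unimodular tetrahedron in the face $m_4=m_5=0$ and a vertex with $(m_4,m_5)=(1,0)$ generate $N$. So this group is trivial.
\end{proof}

For a vertex $v$ of $\Sigma$, let $D_v$ be the corresponding divisor on $Y$ and also its class. A product of distinct $D_v$ vanishes unless the vertices span a simplex of $\Sigma$, and it equals $1$ if they span a unimodular tetrahedron. Moreover
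\begin{equation}\label{eq:linear}
\sigma^*D_v=-D_{\sigma v},\qquad\sum_v\varphi(v)D_v=0\quad\text{for all }\varphi\in N_\Q^*.
\end{equation}

\section{New examples of compact $\Spin$-manifolds}\label{sec:examples}

\subsection{Setup}\label{sec:setup}
We triangulate $\{0\leqslant p\leqslant r\leqslant n\}$ strip by strip. A unimodular triangulation of the strip between rows $r$ and $r+1$ is given by integers $0\leqslant s_0\leqslant\dots\leqslant s_{r-1}\leqslant r+1$. Its \emph{upward} triangles are
\[
U_{r,p}=\conv\{(p,r),(p+1,r),(s_p,r+1)\},\qquad0\leqslant p\leqslant r-1.
\]
The remaining triangles have an edge in row $r+1$ and are called \emph{downward}.

Such triangulations are regular (cf.\ \cite{KZ}). Indeed, choose convex heights on successive rows whose slopes interlace as the strip between them prescribes, and add a large multiple of $r^2$. Also, any set of pairwise adjacent vertices lies in one strip, and hence in one triangle.

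\begin{definition}\label{def:admissible}
The triangulation is \emph{admissible} if in every strip $r\geqslant1$ we have $s_0=0$ and $s_p\leqslant p-1$ for $p\geqslant1$, with equality throughout if $r\leqslant4$, and with $s_{r-1}\geqslant2$ if $r\geqslant5$.
\end{definition}

The non-decreasing sequences $s_1,\dots,s_{r-1}$ with $0\leqslant s_p\leqslant p-1$ are counted by a Catalan number, and $r-1$ of them have $s_{r-1}\leqslant1$. So the number of admissible triangulations is
\begin{equation}\label{eq:count}
c(n)=\prod_{r=5}^{n-1}\left(\frac1r\binom{2r-2}{r-1}-(r-1)\right).
\end{equation}

Let $T=(T_q)_{q\in\cQ}$ be a collection of admissible triangulations of the $\Lambda_q$. Choose a subdivision as in Proposition \ref{prop:triang}, and let $M_T$ be a compact $\Spin$-manifold given by Proposition \ref{prop:CY} and Theorem \ref{thm:Joyce}.

\begin{theorem}\label{thm:main}
Each of the compact $\Spin$-manifolds $M_T$ has
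\[
(b^2,b^3,b^4)=(1928,0,7806),\qquad\chi=11664,\qquad\tau=3904 .
\]
More than $10^{370}$ of them have pairwise non-isomorphic integral cohomology rings. In particular, there are more than $10^{370}$ homotopy types of compact $\Spin$-manifolds.
\end{theorem}

The proof is completed in Section \ref{sec:conclusion}.

\subsection{Computing the Betti numbers}\label{sec:Betti}
The simplex $P$ has $4551$ lattice points. One is interior, and $4\cdot3+165+490=667$ are interior to facets. So $P^{(3)}$ has $3883$. The involution $\sigma$ fixes $39$ lattice points, of which $23$ lie in $P^{(3)}$.

Subdividing $S$ at $o$ replaces the singular point of $Y$ by $\C P^3$ and gives a smooth Calabi-Yau fourfold $\widehat Y$. We apply the formulas of \cite[Sections 4.3, 4.4]{Batyrev} and \cite{KS}. The edges and triangles of the dual simplex are unimodular, since omitting three weights always leaves a weight $1$. Hence $h^{2,1}(\widehat Y)=0$, and $H^2(\widehat Y;\Q)$ is spanned by the toric divisors subject only to the five linear relations. So $h^{1,1}(\widehat Y)=3878$. The mirror family has $(h^{1,1},h^{2,1},h^{3,1})=(2,0,3878)$ \cite[Table 2]{SS}, so $h^{3,1}(\widehat Y)=2$. Therefore
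\[
\chi(\widehat Y)=6(8+h^{1,1}+h^{3,1}-h^{2,1})=23328,\qquad\chi(Y)=23325 .
\]
By \eqref{eq:linear}, the elements of $V=H^2(Y;\Q)^\sigma$ are the classes
\begin{equation}\label{eq:odd}
x=\sum_vx_vD_v\qquad\text{with}\quad x_{\sigma v}=-x_v .
\end{equation}
The coefficients are unique up to adding a linear combination of $y$ and $t$. Thus
\[
b^2(M_T)=\tfrac12(3883-23)-2=1928,\qquad b^3(M_T)=0 .
\]
The values of $\chi$, $\tau$ and $b^4$ in Theorem \ref{thm:main} now follow from \eqref{eq:chi}.

\subsection{The curve classes of a layer}\label{sec:curves}
Fix $T$ and $q\in\cQ$, and write $\Lambda,A,\mu$ for $\Lambda_q,A_q,\mu_q$. A vertex or edge of $T_q$ is \emph{interior} if it is not contained in $\partial\Lambda$. For an interior vertex $w$, let $\St(w)$ consist of $w$, its neighbors in $T_q$ and the apexes. By Proposition \ref{prop:triang} (iii), it contains all neighbors of $w$ in $\Sigma$.

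For a lattice point $v\in\Lambda\cup A$, put $e_v=D_v-D_{\sigma v}\in V$. Since $y(v)\geqslant1$ and $v\notin K$, the divisor $D_v$ avoids both the singular point and $D_{\sigma v}$. So it embeds in $M_T$, and $e_v$ is its Poincar\'e dual. In particular $e_v\in H^2(M_T;\Z)$. By Proposition \ref{prop:triang} (ii),
\begin{equation}\label{eq:nonedge}
e_ue_v=0\qquad\text{for distinct non-adjacent vertices $u,v$ of $T_q$.}
\end{equation}

A \emph{relation supported on} a set $B$ of lattice points of $\Lambda\cup A$ is a functional $x\mapsto\sum_{v\in B}\beta_vx_v$ on $V$, in the notation \eqref{eq:odd}, where $\sum\beta_vv=0$ in $N_\Q$. Its value on $e_v$ is $\beta_v$ for $v\in B$ and $0$ for the other $v\in\Lambda\cup A$.

\begin{lemma}\label{lem:row}
Let $w$ be an interior vertex. If $\ell,\ell'\in V^*$ and $\ell^2-\ell'^2\in I$, then $\ell(e_w)\ell-\ell'(e_w)\ell'$ is a relation supported on $\St(w)$.
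\end{lemma}
\begin{proof}
By \eqref{eq:I}, this functional is $x\mapsto\int_Ye_w\,x\,c=2\int_YD_w\,x\,c$ for an invariant class $c$. The numbers $\beta_v=2\int_YD_wD_v\,c$ vanish for $v\notin\St(w)$, and $\sum\beta_vv=0$ by \eqref{eq:linear}.
\end{proof}

Give each edge $uv$ of $T_q$ the \emph{label} $\delta(uv)=|\det(u-\mu,v-\mu)|\in\frac12\Z$, computed in the coordinates $(p,r)$. An edge in row $r$ has label $r$. The edge from $(p,r)$ to $(p',r+1)$ has label
\begin{equation}\label{eq:label}
p(r+1)-p'r+\eta=p+(p-p')r+\eta .
\end{equation}
By admissibility this number is non-negative, and every interior edge has a positive label.

For a triangle $\Delta=uvw$ of $T_q$, the curve $D_u\cap D_v\cap D_w$ avoids the singular point. Its image in $M_T$ defines a class $\ell_\Delta\in L$. We write $\ell\equiv\ell'\pmod d$ to mean $\ell-\ell'\in2dL$.

\begin{lemma}\label{lem:curves}
Let $\Delta=uvw$ be a triangle of $T_q$.
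\begin{itemize}
\item[(i)] The class $\ell_\Delta$ spans the space of relations supported on $\{u,v,w\}\cup A$. It satisfies $\ell_\Delta(e_w)=\pm2\delta(uv)$, and $\ell_\Delta(e_a)=1$ for $a\in A$. In particular it is primitive.
\item[(ii)] If $\Delta'=uvw'$ is the other triangle on an interior edge $uv$, then
\[
\ell_\Delta\equiv\ell_{\Delta'}\pmod{\delta(uv)}\qquad\text{and}\qquad\ell_\Delta^2-\ell_{\Delta'}^2\in I .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The curve meets each $D_a$ once and is disjoint from the divisors not indexed by $\{u,v,w\}\cup A$. By \eqref{eq:linear}, $\ell_\Delta$ is a relation supported on this set. By \eqref{eq:mu} such relations form a line, and
\[
\ell_\Delta(x)=\sum_{a\in A}x_a-2(\lambda_ux_u+\lambda_vx_v+\lambda_wx_w),
\]
where $\lambda_u,\lambda_v,\lambda_w$ are the barycentric coordinates of $\mu$. Since $\Delta$ is unimodular, $|\lambda_w|=\delta(uv)$.

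(ii) On the smooth surface $R=D_u\cap D_v$, let $C$, $C'$ and $f_a$ be the restrictions of $D_w$, $D_{w'}$ and $D_a$. Apart from $D_u$ and $D_v$, no other divisor meets $R$. Apply \eqref{eq:linear} with $\varphi$ vanishing on $\Lambda$. This shows that all the $f_a$ equal one class $f$. Next apply it with $\varphi(u)=\varphi(v)=0$ and $\varphi(w)=1$, so that $\varphi(w')=-1$. This gives
\[
C-C'=-2\lambda_wf .
\]
As $f$ is the class of a curve avoiding the singular point, the congruence follows.

From the simplices of $\Sigma$ we read off $f^2=C\cdot C'=0$ and $C\cdot f=C'\cdot f=1$. Hence $C^2=-2\lambda_w$. Eliminating $D_u$ and $D_v$ by \eqref{eq:linear}, we see that each $x\in V$ restricts to $R$ as $\alpha C+\beta f$ for some $\alpha,\beta\in\Q$. Then
\[
\ell_\Delta(x)^2-\ell_{\Delta'}(x)^2=(\beta-2\lambda_w\alpha)^2-\beta^2=-2\lambda_w\int_Rx^2 .
\]
This quadratic form belongs to $I$ by \eqref{eq:I}.
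\end{proof}

By (ii), the set $\cF=\cF(\ell_\Delta)$ does not depend on $\Delta$ and contains all the $\ell_\Delta$. It may have other elements, but the next lemma shows that these vanish at the interior vertices.

\begin{lemma}\label{lem:fibre}
If $\ell\in\cF$ and $\ell(e_w)\neq0$ for an interior vertex $w$, then $\ell=\pm\ell_\Delta$ for a triangle $\Delta$ containing $w$.
\end{lemma}
\begin{proof}
Choose a triangle $\Delta_1$ not containing $w$. Then $\ell^2-\ell_{\Delta_1}^2\in I$ and $\ell_{\Delta_1}(e_w)=0$. By Lemma \ref{lem:row}, $\ell$ is a relation supported on $\St(w)$. For distinct non-adjacent vertices $u,v$ of $T_q$, equation \eqref{eq:nonedge} gives
\[
\ell(e_u)\ell(e_v)=\ell_{\Delta_1}(e_u)\ell_{\Delta_1}(e_v)=0 .
\]
So the vertices of $T_q$ in the support of $\ell$ are pairwise adjacent, and they lie in a triangle $\Delta\ni w$. Since $\ell$ is primitive, Lemma \ref{lem:curves} (i) gives $\ell=\pm\ell_\Delta$.
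\end{proof}

\begin{lemma}\label{lem:congruence}
Let $\Delta=uvw$ with $u$ interior, and let $\Delta'$ be the other triangle on $uv$. Let $d\in\frac12\Z$ with $d>1$, and suppose that neither $\delta(uw)$ nor $\delta(vw)$ is an integer multiple of $d$. If $\ell\in\cF\setminus\{\ell_\Delta\}$ and $\ell\equiv\ell_\Delta\pmod d$, then $\ell=\ell_{\Delta'}$ and $\delta(uv)$ is an integer multiple of $d$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:curves} (i), the congruence forces $\ell(e_u)\neq0$ and $\ell(e_v)\neq0$. By Lemma \ref{lem:fibre}, $\ell=\pm\ell_\Delta$ or $\pm\ell_{\Delta'}$. Evaluating on $e_a$ for an apex $a$ excludes the minus sign, since $2d>2$. So $\ell=\ell_{\Delta'}$, and evaluating on $e_w$ gives the last assertion.
\end{proof}

\subsection{Recovering a layer from the cohomology ring}\label{sec:recover}
Every admissible triangulation contains the downward triangle
\[
\Delta_*=\conv\{(3,4),(1,5),(2,5)\}.
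\]
We call $\ell_{\Delta_*}$ the \emph{seed} of the layer $q$.

\begin{proposition}\label{prop:decode}
For each $q\in\cQ$, the triangulation $T_q$ is determined by the triple $(V,L,I)$ together with the seed up to sign.
\end{proposition}
\begin{proof}
The triple and the seed determine $\cF$. We give a procedure which uses only $\cF$, congruences in $L$, and the numbers $n$ and $\eta$. Changing the sign of the seed changes the signs of all the classes found and leaves the resulting triangulation unchanged. Call a triangle \emph{known} once its vertices and its class in $L$ have been determined.

Let $5\leqslant r\leqslant n-1$, and suppose that the downward triangle with top edge from $(1,r)$ to $(2,r)$ is known. For $r=5$ this is $\Delta_*$. The top edge has label $r$ and interior endpoints. By \eqref{eq:label}, the other two labels are congruent to $1+\eta$ and $2+\eta$ modulo $r\Z$. By Lemmas \ref{lem:curves} (ii) and \ref{lem:congruence}, exactly one other element of $\cF$ is congruent to the class of this triangle modulo $r$, namely the class of $U_{r,1}$. Since $s_1=0$, the triangle $U_{r,1}$ is now known.

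We next move along the strip in the direction of increasing $p$. Suppose that we know the triangle just before an edge from $(p,r)$ to $(p',r+1)$, where $2\leqslant p\leqslant r-1$. The vertex $(p,r)$ is interior. Admissibility gives $p'\leqslant p-1$, so the label $d$ of this edge satisfies $d\geqslant p+r\geqslant r+2$. The other two labels of the known triangle are $r$ and $d-r-1$ if it is upward, and $r+1$ and $d+r$ if it is downward. None of these is a multiple of $d$. So the same two lemmas determine the class $\ell_{\Delta'}$ of the triangle $\Delta'$ just after the edge. There are two cases.
\begin{itemize}
\item If $\Delta'$ is upward, its next edge is interior and has label $d+r+1$. By Lemma \ref{lem:curves} (ii), some other element of $\cF$ is congruent to $\ell_{\Delta'}$ modulo $d+r+1$.
\item If $\Delta'$ is downward, its labels $r+1$, $d$ and $d-r$ are positive and smaller than $d+r+1$. By Lemma \ref{lem:congruence}, there is no such element.
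\end{itemize}
Thus we can tell which case occurs, and $\Delta'$ is known.

We continue until we reach $U_{r,r-1}$. This determines all the $s_p$ for the strip. Since $s_{r-1}\geqslant2$, we have passed the downward triangle with top edge from $(1,r+1)$ to $(2,r+1)$. The proposition follows by induction on $r$.
\end{proof}

It remains to bound the number of possible seeds in a given ring.

\begin{proposition}\label{prop:seeds}
Fix $q\in\cQ$ and a triple $(V,L,I)$. Consider all collections $T$ and all isomorphisms from the triple of $M_T$ to $(V,L,I)$. Up to sign, the seeds of the layer $q$ have at most $5\dim V$ distinct images in $L$.
\end{proposition}
\begin{proof}
Let $\mathcal S$ be the set of these images. We first claim that $\cF(\ell)$ spans a space of dimension at least $28$ for every $\ell\in\mathcal S$. For each interior vertex $(p,r)$ of a triangulation giving rise to $\ell$, take the downward triangle with top edge from $(p-1,r)$ to $(p,r)$. The edge opposite $(p,r)$ is interior, so the class of this triangle is nonzero on $e_{(p,r)}$. It vanishes at all later vertices in the lexicographic order of $(r,p)$. These classes are therefore independent, and there are $\binom{n-1}2\geqslant28$ of them.

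Now fix one $T$ and one isomorphism, and let $v=(3,4)$. In every admissible triangulation $v$ lies in five triangles. Its neighbors are the interior vertices $(2,4)$, $(1,5)$, $(2,5)$ and the two adjacent boundary vertices $(3,3)$, $(4,4)$. We claim that
\begin{equation}\label{eq:five}
\ell\in\mathcal S,\ \ \ell(e_v)\neq0\quad\Longrightarrow\quad\ell=\pm\ell_\Delta\ \text{ for some }\Delta\in T_q\text{ containing }v.
\end{equation}

Let $w$ be $v$ or one of its interior neighbors. Its neighbors in $T_q$ lie in its own row and the two adjacent rows, so $\#\St(w)\leqslant3+5+7+3=18$. If every $\ell'\in\cF(\ell)$ had $\ell'(e_w)\neq0$, then by Lemma \ref{lem:row} the span of $\cF(\ell)$ would have dimension at most $19$. So some $\ell'\in\cF(\ell)$ has $\ell'(e_w)=0$. By Lemma \ref{lem:row} again, if $\ell(e_w)\neq0$, then $\ell$ is a relation supported on $\St(w)$.

Apply this first to $w=v$ and then to each interior neighbor of $v$ in the support of $\ell$. Since the two boundary neighbors are adjacent, the vertices of $T_q$ in the support of $\ell$ are pairwise adjacent. They lie in a triangle containing $v$, and \eqref{eq:five} follows from Lemma \ref{lem:curves} (i).

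The seed itself satisfies $\ell_{\Delta_*}(e_v)\neq0$. So for each $\ell\in\mathcal S$ there is an $x\in V$ such that $\ell(x)\neq0$ and at most five pairs $\pm\ell'$ from $\mathcal S$ are nonzero on $x$. Choose such a pair $(\ell_1,x_1)$, discard the elements of $\mathcal S$ which are nonzero on $x_1$, and repeat. The resulting elements satisfy $\ell_i(x_i)\neq0$ and $\ell_{i'}(x_i)=0$ for $i'>i$, so they are linearly independent. Hence $\mathcal S$ is exhausted after at most $\dim V$ steps, each of which discards at most five pairs.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The numerical invariants were found in Section \ref{sec:Betti}. The number of collections $T$ is the product of the numbers \eqref{eq:count} over the nine layers. By Table \ref{table}, it exceeds $10^{406}$.

Consider the collections $T$ for which $H^*(M_T;\Z)$ is isomorphic to a given graded ring. For each of them choose an isomorphism, and transport the nine seeds to the triple of that ring. By Proposition \ref{prop:seeds}, each seed has at most $5\cdot1928<10^4$ possible values up to sign. By Proposition \ref{prop:decode}, these nine values determine $T$. So fewer than $10^{36}$ collections give any one ring, and more than $10^{406}/10^{36}=10^{370}$ rings occur.
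\end{proof}

\begin{table}[ht]
\caption{The nine layers and their admissible triangulations}\label{table}
\begin{tabular}{crr}
\toprule
$q$ & $n$ & $\log_{10}c(n)$, rounded down\\
\midrule
$(0,0,0)$ & $23$ & $101.5$\\
$(1,0,0)$ & $21$ & $81.3$\\
$(2,0,0)$ & $19$ & $63.3$\\
$(3,0,0)$ & $17$ & $47.7$\\
$(4,0,0)$ & $15$ & $34.3$\\
$(5,0,0)$ & $13$ & $23.1$\\
$(6,0,0)$ & $11$ & $14.1$\\
$(7,0,0)$ & $9$ & $7.2$\\
$(0,1,0)$ & $15$ & $34.3$\\
\midrule
Total & & $406.8$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Each $M_T$ has $b^4_-=1951$, so $b^2+b^4_-=3879$ and $b^3=0$. The same two values hold for Joyce's example with $(b^2,b^3,b^4)=(0,0,11662)$ \cite{Joyce99}. Thus all the manifolds $M_T$ satisfy the numerical condition of Shatashvili and Vafa \cite{SV} for being mirror to that one example.
\end{remark}

\end{document}
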